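\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ques}{Question}
\newcommand{\N}{\mathbb{N}}

\title{A greedy proof of the density bound\\ for infinite graph factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite graph $F$, Balogh and Lamaison bounded from below the upper density of a monochromatic infinite $F$-factor that can be guaranteed in a 2-edge-colored complete graph on $\N$. Their bound is sharp for cliques and odd cycles, and its proof rests on the regularity lemma and network flows.

We give a short, self-contained proof that uses neither. We sort vertices by degree and pack greedily, reading the list forwards for one color and backwards for the other. With one more lemma, the argument gives the sharp lower bound for every $F$. We also raise the explicit lower bound for triangles from $0.62203\dots$ to $0.72360\dots$.
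\end{abstract}

\section{Introduction}

We write $K_\N$ for the complete graph whose vertices are the positive integers, and $[n]=\{1,\dots,n\}$. The upper density of a subgraph $G\subseteq K_\N$ is $\bar d(G)=\limsup_{n\to\infty}|V(G)\cap[n]|/n$. By a coloring we mean a red-blue coloring of the edges.

\begin{defi}
For a countably infinite graph $H$, the Ramsey upper density $\rho(H)$ is the supremum of all $\theta$ such that each coloring of $K_\N$ has a monochromatic copy of $H$ of upper density at least $\theta$.
\end{defi}

Erd\H{o}s and Galvin \cite{EG} studied this quantity for the infinite path, and DeBiasio and McKenney \cite{DM} extended it to arbitrary graphs. Following progress in \cite{DM,LSW}, Corsten, DeBiasio, Lamaison and Lang \cite{CDLL} showed that its value for the path is $(12+\sqrt8)/17$. Other graphs are treated in \cite{CDM,Lam}.

Our subject is the infinite factor $\omega\cdot F$, the union of countably infinitely many vertex-disjoint copies of a finite graph $F$ with at least one vertex. Its density is governed by a function introduced by Lamaison \cite{Lam}.

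\begin{defi}\label{deff}
For $\gamma\in(-1,1)$, $t>0$ and a continuous $g:[0,\infty)\to\mathbb R$, let $\Gamma^\pm_\gamma(g,t)$ be the least $x$ with $\gamma x\pm g(x)\geq t$, or $+\infty$ if there is none. Put
\[h(\gamma)=\inf_g\,\limsup_{t\to\infty}\frac{\Gamma^+_\gamma(g,t)+\Gamma^-_\gamma(g,t)}{t},\]
where $g$ ranges over the 1-Lipschitz functions with $g(0)=0$. Then $f(0)=1$ and, for $\lambda>0$,
\[f(\lambda)=1-\left(\frac{2\lambda}{(1+\lambda)^2}\,h\left(\frac{\lambda-1}{\lambda+1}\right)+\frac{2\lambda}{1+\lambda}\right)^{-1}.\]
\end{defi}

For an independent set $I$, let $N(I)$ be the set of vertices with a neighbor in $I$.

\begin{theo}[\cite{Lam}]\label{previous}
Let $I$ be a non-empty independent set in a finite graph $F$.
\begin{enumerate}[label=(\roman*)]
\item\label{oldupp} We have $\rho(\omega\cdot F)\leq f(|N(I)|/|I|)$ if $I$ is chosen to minimize $|N(I)|/|I|$.
\item\label{oldlow} We have $\rho(\omega\cdot F)\geq f(|N(I)|/|I|)$ if $N(I)$ is independent.
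\end{enumerate}
\end{theo}

The second part says nothing about triangles or larger cliques. The main theorem of Balogh and Lamaison \cite{BL} is a lower bound in terms of the independence number $\alpha(F)$, which matches \ref{oldupp} for all cliques and odd cycles.

\begin{theo}[\cite{BL}]\label{main}
Every finite graph $F$ satisfies $\rho(\omega\cdot F)\geq f\left(\frac{|V(F)|}{\alpha(F)}-1\right)$.
\end{theo}

The purpose of this paper is to give a simpler proof of Theorem \ref{main}. The proof in \cite{BL} takes a regular partition, refines it using Ramsey's theorem, and applies to the reduced graph a finite version of a packing lemma from \cite{Lam}. That lemma in turn requires another application of the regularity lemma, the max-flow min-cut theorem, and an analytic lemma proved in an appendix of \cite{Lam}.

Our proof, all of which is in Section \ref{secmain}, starts from Definition \ref{deff} and quotes no result from these papers. Its outside ingredients are the theorems of Ramsey, K\H{o}v\'ari--S\'os--Tur\'an and Arzel\`a--Ascoli.

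The same argument, with one additional lemma, removes the hypothesis from Theorem \ref{previous}\ref{oldlow}.

\begin{theo}\label{general}
If $I$ is any non-empty independent set in a finite graph $F$, then $\rho(\omega\cdot F)\geq f(|N(I)|/|I|)$.
\end{theo}

Together with Theorem \ref{previous}\ref{oldupp}, this answers Question 1 of \cite{BL}.

\begin{cor}\label{exact}
Every finite graph $F$ satisfies $\rho(\omega\cdot F)=f\left(\min_I|N(I)|/|I|\right)$, where $I$ ranges over the non-empty independent sets of $F$.
\end{cor}

The value of $f(\lambda)$ is given in \cite{Lam} only for $\lambda\leq1$. By a separate case analysis, Balogh and Lamaison showed that $\rho(\omega\cdot K_3)\geq1-1/\sqrt7=0.62203\dots$. The description of $f$ used in our proof yields a better bound, in a closed form of the kind sought in Question 2 of \cite{BL}.

\begin{theo}\label{explicit}
For all $\lambda>0$ we have $f(\lambda)\geq\frac12+\frac1{2\sqrt{1+\lambda^2}}$. In particular, $\rho(\omega\cdot K_3)\geq(5+\sqrt5)/10=0.72360\dots$.
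\end{theo}

\section{Proof of Theorem \ref{main}}\label{secmain}

We split almost all of $[N]$ into large monochromatic cliques. Red copies of $F$ easily cover the red cliques. To cover vertices of blue cliques as well, we put a maximum independent set of $F$ on such vertices and the rest of $F$ in a red clique. This much is as in \cite{BL}.

To choose between red and blue, we sort the vertices of the red cliques by their blue degree to the blue cliques. This use of a degree sequence, and the two resulting cases, come from \cite{CDLL} and were adapted to other ratios in \cite{Lam}. In \cite{CDLL}, one case is solved greedily and the other by K\"onig's theorem. Our main observation is that the second case is also greedy once the order is reversed, and that a greedy packing can be carried out in the original graph. Hence no reduced graph is needed.

We begin by rewriting Definition \ref{deff}, with a change of coordinates similar to one in \cite{Lam}. Fix $\lambda>0$.

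\begin{defi}
A \emph{curve} is a map $x\mapsto(p(x),q(x))$, where $p,q:[0,\infty)\to[0,\infty)$ are non-decreasing and $p(x)+q(x)=x$. For $d>0$, let $P(d)$ be the $p$-coordinate of the first point of the curve with $p-q/\lambda\geq d$. Let $Q(d)$ be the $q$-coordinate of the first point with $q-p/\lambda\geq d$. If the point does not exist, the value is $+\infty$.
\end{defi}

The functions $p$ and $q$ are 1-Lipschitz. By continuity, the two points in the definition, when they exist, are
\begin{equation}\label{points}
\bigl(P(d),\,\lambda(P(d)-d)\bigr)\qquad\text{and}\qquad\bigl(\lambda(Q(d)-d),\,Q(d)\bigr).
\end{equation}
Setting $g=p-q$ gives a bijection between curves and 1-Lipschitz functions with $g(0)=0$. For $\gamma=\frac{\lambda-1}{\lambda+1}$ we have
\[\gamma x+g=\tfrac{2\lambda}{1+\lambda}(p-q/\lambda),\qquad \gamma x-g=\tfrac{2\lambda}{1+\lambda}(q-p/\lambda).\]
So for $t=\frac{2\lambda}{1+\lambda}d$, the numbers $\Gamma^\pm_\gamma(g,t)$ are the coordinate sums of the points \eqref{points}, and they add up to $(1+\lambda)(P(d)+Q(d))-2\lambda d$. Definition \ref{deff} therefore says that
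\begin{equation}\label{formula}
\frac1{1-f(\lambda)}=\inf_{\text{curves}}\ \limsup_{d\to\infty}\frac{P(d)+Q(d)}d.
\end{equation}
This quantity lies in $[2,+\infty]$, because $P(d),Q(d)\geq d$.

Now let $N$ be large and put $m=\lfloor\frac14\log_2N\rfloor$. In the next two lemmas we are given a family of disjoint $m$-element subsets of $[N]$, called \emph{blocks}. Their error terms $o(N)$ depend only on $N$ and on the fixed integers $a,b$ or $r,s$.

We use the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST} in the following form. Given $a,b\in\N$ and $\eta>0$, if $m$ is large enough, then every bipartite graph with classes $X,Y$ of size at most $m$ and with at least $\eta m^2$ edges contains a $K_{a,b}$ with $a$ vertices in $X$ and $b$ in $Y$.

\begin{lemma}\label{greedy}
Fix $a,b\in\N$. Let $G$ be a bipartite graph with classes $U=\{u_1,u_2,\dots\}$ and $W$, all of whose vertices lie in blocks. Suppose that $\deg(u_j)\geq\frac ba(j-1)$ for every $j$. Then all but $o(N)$ vertices of $U$ can be covered by disjoint copies of $K_{a,b}$, each consisting of $a$ vertices of $U$ from a single block and $b$ vertices of $W$ from a single block.
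\end{lemma}

\begin{proof}
Fix $\epsilon>0$, let $N$ be large, and put $L=\lceil\epsilon N\rceil$. Discard the first $(a+1)L$ vertices of $U$, or all of them if there are fewer. Cut the rest into consecutive batches of size $L$, the last possibly shorter. There are at most $1/\epsilon$ batches. For each batch in turn, keep adding copies of $K_{a,b}$ of the required form on unused vertices of the batch and of $W$, until this is no longer possible.

When batch $i$ is finished, at most $\frac ba iL$ vertices of $W$ have been used. Every vertex of this batch has degree at least $\frac ba(a+i)L$, so it still has at least $\epsilon N$ unused neighbors. If at least $\epsilon^2N$ vertices of the batch were unused, they would send at least $\epsilon^3N^2$ edges to unused vertices of $W$. One of the at most $(N/m)^2$ ordered pairs of blocks would carry at least $\epsilon^3m^2$ of these edges, and the K\H{o}v\'ari--S\'os--Tur\'an theorem would give another copy to add.

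Thus each batch leaves fewer than $\epsilon^2N$ vertices. In total, at most $(a+1)L+\epsilon N\leq(a+3)\epsilon N$ vertices of $U$ are uncovered.
\end{proof}

Next, fix $r,s\in\N$ and let $\lambda=s/r$. Suppose that $K_\N$ is colored, and that $R$ and $B$ are disjoint sets, each a union of blocks. A \emph{red tile} is a red $K_{r,s}$ whose $r$-side is in $B$ and whose $s$-side is in a single block of $R$. A \emph{blue tile} is a blue $K_{r,s}$ whose $r$-side is in $R$ and whose $s$-side is in a single block of $B$.

\begin{lemma}\label{stair}
There is a curve such that, for every $d>0$ and every positive integer $n\leq P(d)+Q(d)$, at least one of the following holds:
\begin{itemize}
\item disjoint blue tiles cover all but at most $d+o(N)$ vertices of $R\cap[n]$;
\item disjoint red tiles cover all but at most $d+o(N)$ vertices of $B\cap[n]$.
\end{itemize}
\end{lemma}

\begin{proof}
List $R$ as $v_1,\dots,v_{|R|}$ so that $y_1\leq\dots\leq y_{|R|}$, where $y_i$ is the number of blue edges from $v_i$ to $B$. Our curve is the staircase from the origin whose $i$-th horizontal step goes from $(i-1,y_i)$ to $(i,y_i)$, and which is otherwise vertical. It ends with a ray on the line $p=|R|$. Since $|R\cap[n]|+|B\cap[n]|\leq P(d)+Q(d)$, one of two cases occurs.

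\medskip\noindent\textbf{Case 1: $|R\cap[n]|\leq P(d)$.}
For $1\leq i\leq|R\cap[n]|$, the point $(i-1,y_i)$ has $p$-coordinate less than $P(d)$, so
\[y_i>\lambda(i-1-d).\]
In the order inherited from our list, the $i$-th vertex of $R\cap[n]$ sends at least $y_i$ blue edges to $B$. Let $U$ be $R\cap[n]$ without its first $\lceil d\rceil$ vertices. Then the $j$-th vertex of $U$ sends at least $\lambda(j-1)$ blue edges to $B$. Lemma \ref{greedy}, applied to these edges with $W=B$ and $(a,b)=(r,s)$, gives the blue tiles.

\medskip\noindent\textbf{Case 2: $|B\cap[n]|\leq Q(d)$.}
Let $W=B\cap[n]$. We may assume that $|W|>d$. Put $\ell=\lfloor\lambda(|W|-d)\rfloor$. The second point in \eqref{points} exists, because the curve ends with a vertical ray, and its $p$-coordinate is at least $\ell$. Hence $\ell\leq|R|$. Moreover, for $1\leq i\leq\ell$ the point $(i-1,y_i)$ comes before it, so $y_i<d+(i-1)/\lambda$. The number of red edges from $v_i$ to $W$ is therefore at least
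\[|W|-y_i>\frac{\ell+1-i}{\lambda}.\]
Apply Lemma \ref{greedy} to these edges, with $(a,b)=(s,r)$ and with $U$ listed as $v_\ell,v_{\ell-1},\dots,v_1$. We obtain disjoint red tiles covering at least $\ell-o(N)$ vertices of $U$. They cover at least $\ell/\lambda-o(N)\geq|W|-d-o(N)$ vertices of $W$.
\end{proof}

The last lemma passes from finite to infinite by taking a limit of curves. A \emph{packing} is a finite family of vertex-disjoint copies of $F$ in $K_\N$, all of the same color.

\begin{lemma}\label{limit}
Fix $F$, $\lambda>0$ and a coloring of $K_\N$, and let $0\leq e_N=o(N)$. Suppose that for each large $N$ there is a curve, with functions $P_N,Q_N$, that has the following property. For all $d>0$ and all positive integers $n\leq\min\{N,P_N(d)+Q_N(d)\}$, some packing misses at most $d+e_N$ vertices of $[n]$.

Then for every $\theta\in(0,f(\lambda))$ there is a monochromatic $\omega\cdot F$ of upper density at least $\theta$.
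\end{lemma}

\begin{proof}
Let $\sigma_N=\sqrt{N(e_N+1)}$, so that $e_N+1=o(\sigma_N)$ and $\sigma_N=o(N)$. Shrink the $N$-th curve towards the origin by the factor $\sigma_N$. The results are again curves, with 1-Lipschitz coordinates. By the Arzel\`a--Ascoli theorem, we may restrict $N$ to a subsequence along which they converge uniformly on bounded intervals. The limit is a curve, with functions $P,Q$. Put $K=1/(1-\theta)$. By \eqref{formula}, we can fix $d>0$ with $P(d)+Q(d)>Kd$.

We claim that $P_N(d\sigma_N)+Q_N(d\sigma_N)\geq Kd\sigma_N$ for large $N$. Otherwise, along a further subsequence, $P_N(d\sigma_N)/\sigma_N\to y$ and $Q_N(d\sigma_N)/\sigma_N\to z$, where $y+z\leq Kd$. By \eqref{points}, the limit curve passes through $(y,\lambda(y-d))$ and $(\lambda(z-d),z)$. This gives $P(d)\leq y$ and $Q(d)\leq z$, a contradiction.

So for large $N$ the hypothesis applies to $d\sigma_N$ and $n=\lfloor Kd\sigma_N\rfloor$. It yields a packing that misses at most $d\sigma_N+e_N=(1-\theta+o(1))n$ vertices of $[n]$.

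Infinitely many of these packings have the same color. Among them choose $\mathcal F_1,\mathcal F_2,\dots$, with corresponding values $n_1<n_2<\cdots$ growing so fast that $\mathcal F_1,\dots,\mathcal F_{i-1}$ together have $o(n_i)$ vertices. Delete from each $\mathcal F_i$ the $o(n_i)$ copies of $F$ that meet an earlier packing. The remaining copies are disjoint and cover at least $(\theta-o(1))n_i$ vertices of $[n_i]$, so they form the required $\omega\cdot F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k=|V(F)|$, $r=\alpha(F)$ and $s=k-r$. If $s=0$, then $F$ has no edges and $\rho(\omega\cdot F)=1$. Otherwise let $\lambda=s/r$ and fix a coloring of $K_\N$.

For large $N$, take as blocks a maximal family of disjoint monochromatic $m$-cliques in $[N]$. Any $4^m$ vertices contain a monochromatic $m$-clique \cite{ES}, so fewer than $4^m\leq\sqrt N$ vertices of $[N]$ lie in no block. Let $R$ and $B$ be the unions of the red and of the blue blocks. The vertex set of a tile spans a copy of $F$ in the color of the tile: place a maximum independent set on the $r$-side, and the rest of $F$ on the $s$-side, which is a clique of that color.

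Take the curve from Lemma \ref{stair}, and let $d>0$ and $n\leq\min\{N,P(d)+Q(d)\}$. Suppose that the lemma gives red tiles; blue tiles are treated in the same way. Turn the tiles into red copies of $F$. Then add red copies inside each red block until fewer than $k$ of its vertices are unused. This packing misses at most
\[d+o(N)+kN/m+\sqrt N=d+o(N)\]
vertices of $[n]$, where the error term does not depend on $d$ or $n$. Lemma \ref{limit} now gives $\rho(\omega\cdot F)\geq f(\lambda)$.
\end{proof}

\section{Proof of Theorem \ref{general}}

We now place only $I\cup N(I)$ on a tile, and find the rest of $F$ outside $[N]$. Let $k=|V(F)|$ and fix a coloring of $K_\N$.

\begin{defi}
Let $C$ be a color. A set $A\subseteq\N$ is \emph{$C$-extendable} if, for every finite $S\subseteq A$ and every $M$, there is a $k$-clique of color $C$ outside $[M]\cup S$ whose edges to $S$ all have color $C$.
\end{defi}

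The next lemma is a form of the vertex coloring in \cite[Lemma 1]{Lam}, itself a variant of one due to Elekes, Soukup, Soukup and Szentmikl\'ossy \cite{ESSS}. We include a proof.

\begin{lemma}\label{extend}
All but finitely many vertices of $K_\N$ can be partitioned into at most $2k$ sets, each of which is $C$-extendable for some color $C$.
\end{lemma}

\begin{proof}
Let $V_1=\N$. Given an infinite set $V_i$, take a non-principal ultrafilter on it. Label each $v\in V_i$ with the color in which its neighborhood in $V_i$ belongs to the ultrafilter. One of the two label classes belongs to the ultrafilter. Call it $A_i$, call its label $C_i$, and put $V_{i+1}=V_i\setminus A_i$.

Every finite subset of $A_i$ has infinitely many common neighbors of color $C_i$ in $A_i$. Choosing such neighbors one at a time shows that $A_i$ is $C_i$-extendable. Likewise, every finite subset of $V_{i+1}$ has infinitely many common neighbors of the other color in $A_i$.

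Stop as soon as $V_{i+1}$ is finite or some color has occurred $k$ times, say as $C_{i_1}=\dots=C_{i_k}$ with $i_1<\dots<i_k=i$. Then $i\leq2k-1$. In the first case we are done. In the second, $V_{i+1}$ is extendable in the other color: pick the vertices of the clique from $A_{i_k},A_{i_{k-1}},\dots,A_{i_1}$, in this order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $r=|I|$ and $s=|N(I)|$. If $s=0$, then $F$ has an isolated vertex $v$. Embed $\omega\cdot(F-v)$ in an infinite monochromatic clique, leaving infinitely many vertices unused, and use all remaining vertices of $\N$ as the copies of $v$. This gives density $1$. So assume that $\lambda=s/r>0$.

For each set $A$ from Lemma \ref{extend}, fix a color in which it is extendable, and take as blocks a maximal family of disjoint monochromatic $m$-cliques in $A\cap[N]$. The blocks miss at most $2k\sqrt N+O(1)$ vertices of $[N]$. Each block has an \emph{inner} color, that of its edges, and an \emph{outer} color, that of the set $A$ containing it. Let $R$ be the union of the blocks whose two colors are both red, and $B$ the union of those whose two colors are both blue.

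Take the curve from Lemma \ref{stair}, let $d>0$ and $n\leq\min\{N,P(d)+Q(d)\}$, and suppose again that the lemma gives red tiles. We build a red packing in three steps. Whenever we take a clique outside $[N]$, we choose it disjoint from all earlier ones.
\begin{itemize}
\item For each tile, place $I$ on its $r$-side and $N(I)$ on its $s$-side. Place the rest of $F$ in a red clique outside $[N]$ that is joined in red to the $s$-side. This copy is red, because all neighbors of $I$ are on the $s$-side.
\item In each block with inner color red, add red copies of $F$ until fewer than $k$ of its vertices are unused.
\item In each block with inner color blue and outer color red, extend every vertex separately to a red copy of $F$, using a red clique outside $[N]$.
\end{itemize}
The first step covers all but at most $d+o(N)$ vertices of $B\cap[n]$, and the other two deal with all blocks outside $B$. Hence the packing misses at most $d+o(N)$ vertices of $[n]$, uniformly in $d$ and $n$. Lemma \ref{limit} completes the proof.
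\end{proof}

\section{Proof of Theorem \ref{explicit}}

We work directly with \eqref{formula}. The idea is that if one of $P$ and $Q$ is small at some scale, then the other must be large at a comparable scale.

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $w=\sqrt{1+\lambda^2}$, and consider a curve for which $K=\limsup_{d\to\infty}(P(d)+Q(d))/d$ is finite. By \eqref{formula}, it is enough to show that $K\geq2w/(w-1)$. Put
\[\mu=\liminf_{d\to\infty}\frac{\min\{P(d),Q(d)\}}d\in[1,K].\]
By symmetry, we may assume that $P(d)/d\to\mu$ along some sequence $d\to\infty$. Fix $\beta>\lambda(\mu-1)/\mu$. For large $d$ in this sequence,
\[Q(\beta d)\geq(\mu-o(1))\beta d>\lambda(P(d)-d).\]
By \eqref{points}, the point defining $Q(\beta d)$ is higher than the point defining $P(d)$, so it comes later on the curve. Comparing $p$-coordinates gives $Q(\beta d)\geq\beta d+P(d)/\lambda$. Since also $P(\beta d)\geq(\mu-o(1))\beta d$, we get
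\[K\geq\mu+1+\frac\mu{\lambda\beta}.\]
Let $\beta$ decrease to $\lambda(\mu-1)/\mu$. As $K$ is finite, $y=\mu-1$ must be positive, and
\[K\geq y+2+\frac{(y+1)^2}{\lambda^2y}=\frac{2w^2+w^2y+1/y}{w^2-1}\geq\frac{2w^2+2w}{w^2-1}=\frac{2w}{w-1}.\]
The bound for triangles follows from the case $\lambda=2$ and Theorem \ref{main}.
\end{proof}

\section{Open problems}

By Corollary \ref{exact}, what remains for infinite factors is to evaluate \eqref{formula} for $\lambda>1$. Lamaison \cite{Lam} gave an explicit upper bound on $f$ and conjectured that it is always attained. For triangles, his bound and Theorem \ref{explicit} give
\[0.72360\ldots=\frac{5+\sqrt5}{10}\leq\rho(\omega\cdot K_3)\leq\frac{21+\sqrt{12}}{33}=0.74133\dots.\]

\begin{ques}[\cite{Lam,BL}]
Is $\rho(\omega\cdot K_3)$ equal to $(21+\sqrt{12})/33$?
\end{ques}

\end{document}
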